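\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{\bf Definition}[section]
\newtheorem{lemma}[definition]{\bf Lemma}
\newtheorem{theorem}[definition]{\bf Theorem}
\newtheorem{proposition}[definition]{\bf Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\FF}{\mathfrak F}
\newcommand{\vi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Periods with arbitrary growth]{Periods for flat algebraic connections with arbitrary growth along a function}
\author{Claude}
\date{Autonomous unpublished manuscript}
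\subjclass{14F40, 14F10}
\keywords{Period integrals, meromorphic connections, growth conditions}

\begin{abstract}
Hien proved that the algebraic de Rham cohomology of a flat connection is dual to the rapid decay homology of the dual connection. We replace moderate growth by an arbitrary growth condition, measured along a subanalytic function, and determine exactly when the duality survives: the period pairing is perfect if and only if the de Rham cohomology is finite dimensional. The obstruction is computed from finitely many first order equations on a half-line, which do not depend on the growth condition. In all cases, the closed forms with vanishing periods are the limits of exact forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $(E,\nabla)$ be a flat algebraic connection on a smooth quasi-projective complex variety $U$. Extending work of S.~Bloch and H.~Esnault on curves \cite{BE}, M.~Hien \cite{hien} showed that integration defines a perfect pairing between the algebraic de Rham cohomology of $E$ and the rapid decay homology of $E^\vee$. Quadratic relations \cite{FSY} and a relative version \cite{snod} have since been added. The underlying local duality is now known for all holonomic $\mathcal D$-modules, by work of B.~Hepler and A.~Hohl \cite{HH} based on \cite{KS96,DK}. These results concern moderate growth and rapid decay. For an irregular connection the cohomology changes when more growth is allowed. On the scale of orders and types, this is described in dimension one by the index theorems of J.-P.~Ramis \cite{ramis} (see also \cite{LP}). Gevrey orders in higher dimension are treated by Y.~Laurent and Z.~Mebkhout \cite{LM}, and C.~Sabbah \cite{sabbah26} has recently proposed to study precise exponential growth conditions for nearby cycles.

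In this article we determine the period pairing for \emph{all} growth conditions which are measured along one function. Embed $U$ as a closed semialgebraic submanifold of $\R^n$. Let $\rho\ge0$ and $w$ be continuous subanalytic functions on $U$, with $\rho$ smooth where it is large, and let $\V$ be any directed set of positive continuous functions on $[0,\infty)$. We consider the forms satisfying
\begin{equation}\label{eq:intro}
|\alpha|+|\nabla\alpha|\le (2+|x|)^N\,e^{w(x)}\,v(\rho(x))\qquad\text{for some $N$ and some $v\in\V$,}
\end{equation}
and the finite subanalytic chains with the dual decay. Typical choices of $\rho$ are $|x|$, $1/|f|$ and $|\operatorname{Im}x|$. The functions $v$ may oscillate, decay or have infinite order, and $\V$ may be uncountable.

In this generality the cohomology can be infinite dimensional, even for the exponential connection on the affine line. Our main result, Theorem~\ref{thm:main}, says that this is the only way in which the duality can fail: {\bf the period pairing is perfect if and only if the de Rham cohomology is finite dimensional}. The theorem also computes the obstruction in terms of finitely many Puiseux polynomials $g$, the {\bf critical rates}, which do not depend on $\V$. In particular, the pairing is perfect as soon as the scalar equations $y'+g'y=h$ are solvable within the growth class. Finally, for every $\V$, {\bf a closed form has vanishing periods if and only if it is a limit of exact forms}. For $w=0$ and $\V=\{1\}$ we recover Hien's theorem, with subanalytic chains. An example shows that the main equivalence becomes false if $e^wv(\rho)$ is replaced by an arbitrary weight on $U$.

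Several ideas are borrowed. The additional real variable which records exponential growth is that of A.~D'Agnolo and M.~Kashiwara \cite{DK}, following D.~Tamarkin. Their theory is well suited to a subanalytic factor $e^w$; what is new here is the absence of any hypothesis on $\V$, and the exact description of the failure of duality. Our use of closed subanalytic covers follows \cite{KS96}, and the normal form for filtered complexes is S.~Barannikov's \cite{bar}. The role of Hardy inequalities on a half-line is familiar from the $L^p$-cohomology of warped cylinders \cite{zucker,GKS}.

The paper is organized as follows. Section~\ref{sec:growth} introduces the complexes, and section~\ref{sec:frames} extracts what we need from T.~Mochizuki's structure theorem. Section~\ref{sec:local} contains the central step, Theorem~\ref{thm:reduction}, which reduces the pairing to a half-line. This reduction never moves large values of $\rho$, which is why $\V$ needs no regularity. Section~\ref{sec:periods} contains the main theorem, the comparison with holomorphic forms, and examples.

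\section{Growth classes and rapid decay homology}\label{sec:growth}

\subsection{Definable sets}

The word \emph{definable} refers to a fixed polynomially bounded o-minimal structure on $\R$ which contains the globally subanalytic sets. The reader may take it to mean globally subanalytic. We use the standard results of \cite{vdD,vdDM}, among them triangulation, definable choice, Tietze extension and Whitney stratification. All neighbourhoods are understood to be definable.

For $z\in\R^n$ put $\la z=2+|z|$, and write $f_1\lesssim f_2$ if $f_1\le\la z^Nf_2$ for some $N$. A positive continuous definable function $f$ on a closed definable set satisfies $1\lesssim f\lesssim1$. An unbounded definable germ at $+\infty$ is asymptotic to $cr^\lambda$ with $c\ne0$ and $\lambda>0$. Hence a definable function which is at most $N\log\la z$ is bounded above. A {\bf rate} is a definable germ at $+\infty$ modulo bounded germs. Rates are totally ordered. In the subanalytic case they are the real Puiseux polynomials without constant term.

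A triangulation of a closed definable set $Z\subset\R^n$ is a definable homeomorphism $|\Sigma|\smallsetminus|\Sigma_\infty|\to Z$, where $\Sigma_\infty\subset\Sigma$ are finite simplicial complexes. One obtains triangulations compatible with finitely many given subsets by identifying $\R^n$ with an open cube and triangulating the closure of $Z$. The {\bf cells} are the non-empty images of the convex sets $\sigma\smallsetminus|\Sigma_\infty|$, for closed simplices $\sigma$. They are closed and contractible, and a non-empty intersection of cells is a cell.

\begin{lemma}\label{lem:smooth}
Let $f:\R^n\to\R^m$ and $\ve:\R^n\to(0,\infty)$ be continuous and definable. There is a smooth $f_1$ with $|f_1-f|\le\ve$ and $|df_1|\lesssim1$.
\end{lemma}

\begin{proof}
Let $\delta(\lambda)$ be the largest $\delta\le1$ such that $|f(z)-f(z')|\le\ve(z)$ for $|z|\le\lambda$ and $|z-z'|\le\delta$. This function is positive, non-increasing and definable, so $\delta\gtrsim1$. On $2^{k-1}\le\la z\le2^{k+1}$ mollify $f$ at the scale $\delta(2^{k+1})$, and glue with a dyadic partition of unity.
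\end{proof}

\subsection{The two complexes}

Let $M\subset\R^n$ be a closed definable $C^\infty$ submanifold. A {\bf gauge} on $M$ is a continuous definable function $\rho:M\to[0,\infty)$ which is smooth on $\{\rho>T\}$ for some $T$. It need not be proper. A {\bf growth class} is a non-empty set $\V$ of positive continuous functions on $[0,\infty)$, any two of which have a common majorant in $\V$.

Let $E$ be a flat bundle on $M$ with a continuous hermitian metric, and let $Z\subset M$ be closed and definable. We allow values in a complex Banach space $B\neq0$. Only $B=\C$ and the space $B=c_0$ of null sequences will occur, and we omit $B$ from the notation.

\begin{definition}
The {\bf de Rham complex} $\Omega(Z,E)$ consists of the germs along $Z$ of continuous $E\otimes B$-valued forms $\alpha$ such that the distributional derivative $\nabla\alpha$ is continuous and
$$
|\alpha|+|\nabla\alpha|\lesssim v(\rho)
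$$
on a neighbourhood of $Z$, for some $v\in\V$.
\end{definition}

By local mollification, pull-back by smooth maps, the homotopy formula and Stokes' formula apply to such forms.

A definable $p$-chain in $Z$ is a finite sum $c=\sum\sigma_a\otimes s_a$, taken up to subdivision. Here the $\sigma_a$ are distinct oriented $p$-cells of a triangulation of $Z$, and $s_a$ is a flat section of $E^\vee$ over $\sigma_a$. The boundary operator omits the faces at infinity. We use the usual calculus of these Borel--Moore chains: products, direct images under continuous definable maps which are proper on the support, and Stokes' formula (\cite{hardt}, \cite[\S9.2]{KS90}, and \cite{SV,huber} for the definable case). Put $|c|(z)=\max\{|s_a(z)|:z\in\sigma_a\}$, which is $0$ off the support, and
$$
m_N(r)=\sup\{\la z^N|c|(z):\rho(z)=r\}\in[0,\infty].
$$

\begin{definition}
The chain $c$ has {\bf rapid decay} if every $m_N$ is locally bounded and $\int_0^\infty m_Nv\,dr<\infty$ for all $N$ and all $v\in\V$. These chains form a complex $C(Z,E)$, and we put $C^*(Z,E)=\Hom(C(Z,E),B)$.
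\end{definition}

\begin{lemma}\label{lem:int}
If $c$ is a rapid decay $p$-chain, then $\la z^Nv(\rho)|c|$ is integrable for the $p$-dimensional Hausdorff measure, for all $N$ and $v\in\V$. Integration defines a morphism of complexes $\per:\Omega(Z,E)\to C^*(Z,E)$.
\end{lemma}

\begin{proof}
Let $p\ge1$. Choose a Whitney stratification of the support, and $T$ so large that $\rho$ is a submersion on every stratum along $\{\rho\ge T\}$. Let $S$ be a stratum of dimension $p$. By the Cauchy--Crofton formula and uniform finiteness, $\la z^{-p-1}$ has finite integral over $S$, and uniformly bounded integrals over the sets $S\cap\{\rho=r\}$, $r\ge T$. This settles the region $\rho\le T$.

By Whitney's condition (a), $|d(\rho|_S)|$ has a positive lower bound on each bounded subset of $S\cap\{\rho\ge T\}$. Hence it is $\gtrsim1$ there. The coarea formula bounds the remaining integral by a multiple of $\int m_{N'}v\,dr$ for some $N'$. Stokes' formula follows by cutting off at $|z|\approx\lambda$ and letting $\lambda\to\infty$.
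\end{proof}

Let $\K(Z,E)$ be the cone of $\per$, shifted so that $\K\to\Omega\to C^*$ is a distinguished triangle. The letter $\FF$ will stand for any of $\Omega$, $C^*$, $\K$.

\begin{lemma}\label{lem:MV}
For closed definable $Z_1,Z_2\subset M$, the following sequence is exact:
$$
0\to\FF(Z_1\cup Z_2,E)\to\FF(Z_1,E)\oplus\FF(Z_2,E)\to\FF(Z_1\cap Z_2,E)\to0 .
$$
\end{lemma}

\begin{proof}
For chains, use a triangulation compatible with $Z_1$ and $Z_2$. For forms, Lemma~\ref{lem:smooth} applied to a definable Urysohn function gives cut-off functions $\chi$ with $|d\chi|\lesssim1$. So every germ extends to $M$, which proves surjectivity. Suppose that $\alpha_1,\alpha_2$ agree on an open neighbourhood $V$ of $Z_1\cap Z_2$. Choose small disjoint open neighbourhoods $O_i$ of $Z_i\smallsetminus V$. Then the forms glue on $O_1\cup V\cup O_2$.
\end{proof}

\section{Flat frames and their growth {\rm (after T.~Mochizuki)}}\label{sec:frames}

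We return to $(U,E,\nabla)$. We embed $U$ as a closed semialgebraic submanifold of $\R^n$ and choose a smooth semialgebraic hermitian metric $|\cdot|_0$ on $E$. Up to $\lesssim$, nothing depends on these choices. We fix a gauge $\rho$ and a continuous definable function $w$ on $U$, and give $E$ the metric $|\cdot|=e^{-w}|\cdot|_0$. Thus $\Omega(U,E)$ is the complex defined by \eqref{eq:intro}.

\begin{theorem}[{\bf T.~Mochizuki} \cite{mochi}; see also \cite{sabbah00,kedlaya} and {\cite[\S3]{hien}}]\label{thm:mochi}
There is a smooth projective compactification of $U$ with normal crossing boundary which has the following property. Near each point of its real oriented blow-up, after a ramification and a change of frame which has moderate growth together with its inverse, $E$ is a direct sum of regular singular connections twisted by exponentials $e^{\mathfrak a}$ of meromorphic functions.
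\end{theorem}

The real oriented blow-up is compact, the functions $\operatorname{Re}\mathfrak a$ are subanalytic on small sectors, and solutions of regular singular connections have moderate growth. Hence there are a finite cover of $U$ by definable open sets $V_j$, flat frames $(s_{jk})_k$ of $E^\vee|_{V_j}$ with dual frames $(s_{jk}^*)_k$, and continuous definable functions $\vi_{jk}$ on $V_j$, such that
\begin{equation}\label{eq:frames}
|s_{jk}|\lesssim e^{\vi_{jk}},\qquad|s_{jk}^*|\lesssim e^{-\vi_{jk}} .
\end{equation}
We glue these data into a single function.

\begin{lemma}\label{lem:nu}
There are a function $\nu:E^\vee\to[-\infty,\infty)$, with $\nu(0)=-\infty$, and a triangulation of $U$ compatible with any given definable subset, with the following property. Over each cell $\sigma$ there is a flat frame $(s_i)$ of $E^\vee$ such that the functions $\vi_i=\nu(s_i)$ are real valued, continuous and definable, and
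\begin{equation}\label{eq:split}
\nu\Big(\sum c_is_i\Big)=\max_{c_i\ne0}\vi_i\quad\text{on }\sigma .
\end{equation}
After extending the $\vi_i$ continuously and definably, we have $|s_i|\lesssim e^{\vi_i}$ and $|s_i^*|\lesssim e^{-\vi_i}$ near $\sigma$.
\end{lemma}

\begin{proof}
Choose continuous definable $\chi_j:U\to[0,1]$ with support in $V_j$ and $\max_j\chi_j=1$. For $s\in E_x^\vee$ put
$$
\nu(s)=\max\{\vi_{jk}(x)-1/\chi_j(x)\ :\ \chi_j(x)>0,\ s_{jk}^*(s)\ne0\}.
$$
Along a non-zero local flat section this is finite and continuous. Triangulate $U$ compatibly with the sets $\{\chi_j>0\}$, $\{\chi_j=1\}$ and the signs of the differences of the functions $\vi_{jk}-1/\chi_j$. Over the interior of a cell $\sigma$, the subspaces $\{\nu\le t\}\subset E_x^\vee$ then form a flat flag. A flat frame $(s_i)$ adapted to this flag satisfies \eqref{eq:split} in the interior, and by continuity on $\sigma$.

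Choose $j$ with $\chi_j=1$ on $\sigma$. If $s_{jk}^*(s_i)\ne0$, then $\vi_{jk}\le\vi_i+1$ on $\sigma$. If $s_i^*(s_{jk})\ne0$, then $\vi_i\le\nu(s_{jk})$. By \eqref{eq:frames}, every fixed flat section $s$ over $\sigma$ satisfies $e^{\nu(s)}\lesssim|s|$. In the second case, therefore, $e^{\vi_i}\lesssim e^{\vi_{jk}}$, and the definable function $\vi_i-\vi_{jk}$ is bounded above on $\sigma$. Up to additive constants, both inequalities persist near $\sigma$. The estimates now follow from \eqref{eq:frames}.
\end{proof}

Write $\FF(Z,\vi)$ for the complexes of the trivial line bundle with the metric $|1|=e^{-\vi}$, where $\vi$ is continuous and definable. They depend only on $\vi|_Z$. For $Z$ contained in a cell $\sigma$, the lemma gives
\begin{equation}\label{eq:sum}
\FF(Z,E)=\bigoplus_i\FF(Z,\vi_i).
\end{equation}

\section{The pairing at infinity}\label{sec:local}

\subsection{Homotopy invariance}

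A {\bf weighted set} is a pair $(Z,\vi)$ as above, inside some manifold $M$ with a gauge. A {\bf morphism} $f:(Z,\vi)\to(Z',\vi')$ is a continuous definable map such that $\vi'\circ f-\vi$ is bounded above and
\begin{equation}\label{eq:gauge}
\max(\rho'\circ f,T)=\max(\rho,T)\quad\text{for some }T .
\end{equation}
The product $M\times\R$ carries the gauge of $M$. A homotopy is a morphism defined on $(Z\times[0,1],\vi)$. We call a morphism \emph{smooth} if it is given with a smooth definable extension to a neighbourhood which satisfies \eqref{eq:gauge}.

\begin{lemma}\label{lem:htpy}
Morphisms act functorially on the cohomology of $\Omega$ and of $C^*$, and homotopic morphisms act in the same way. A smooth morphism acts on all three complexes $\FF$. If it is a homotopy equivalence, it acts by quasi-isomorphisms.
\end{lemma}

\begin{proof}
Let $c$ be a rapid decay chain in $Z$. On the part of its support which lies over a compact subset of $Z'$, the gauge is bounded and $\vi$ is bounded below. Since $m_1$ is locally bounded, this part is compact. Thus $f_*c$ is defined, and it has rapid decay because $\la{f(z)}\lesssim1$. The chain $c\times[0,1]$ also has rapid decay. This proves the assertions for $C^*$.

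For forms, extend $f$ continuously and definably to the ambient euclidean space. Let $\ve>0$ be a continuous definable function. Call a smooth map $\tilde f$ from a neighbourhood of $Z$ to $M'$ an \emph{$\ve$-approximation} if it satisfies \eqref{eq:gauge}, $|d\tilde f|\lesssim1$ and $|\tilde f-f|\le\ve$.

Such maps exist for every $\ve$. Indeed, enlarge $T$ so that above $T$ both gauges are smooth and $\rho'$ is a submersion. Let $\pi$ be the tubular retraction onto $M'$, and $\pi_r$ the one onto $\{\rho'=r\}$ for $r>T$. These maps are definable and smooth, jointly in $r$. Choose a smooth $\theta:\R\to[0,1]$ which is $0$ up to $T+1$ and $1$ near $+\infty$, and put
$$
q(y,r)=\pi\big((1-\theta(r))\,y+\theta(r)\,\pi_r(y)\big).
$$
For $z\in Z$ this map is defined near $(f(z),\rho(z))$, and its value at that point is $f(z)$. Moreover $\rho'(q(y,r))=r$ for large $r$. So we may take $\tilde f=q(f_1,\rho)$, with $f_1$ a sufficiently close approximation from Lemma~\ref{lem:smooth}. The derivatives of $\pi$ and $\pi_r$ which occur are $\lesssim1$, being continuous and definable.

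Let $\alpha\in\Omega(Z',\vi')$. If $\ve$ is small, $\tilde f$ maps a neighbourhood of $Z$ into the domain of $\alpha$, and $\vi'\circ\tilde f-\vi$ is bounded above there. By \eqref{eq:gauge}, the ratio $v(\rho'\circ\tilde f)/v(\rho)$ is bounded for \emph{every} positive continuous $v$. Hence $\tilde f^*\alpha\in\Omega(Z,\vi)$.

Two sufficiently close approximations are joined by $q((1-s)\tilde f_0+s\tilde f_1,\rho)$, where $\theta$ is chosen to vanish until both preserve the gauge. By the homotopy formula they give the same class when $\alpha$ is closed. Compositions of sufficiently close approximations are again approximations, which gives functoriality. Every neighbourhood of $Z\times[0,1]$ contains $V\times[0,1]$ for a neighbourhood $V$ of $Z$, so the homotopy formula also gives homotopy invariance.

A smooth morphism is its own approximation, and its action commutes with integration. The assertion for $\K$ follows from the five lemma.
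\end{proof}

\subsection{The pairing on a half-line}

We give $\R$ the gauge $\max(r,0)$. For a rate $g$, represented by a continuous definable function, put $\FF(g)=\FF([R,\infty),g)$. This does not depend on the representative, and there are natural maps $\FF(g^-)\to\FF(g^+)$ for $g^-\le g^+$.

Call $g$ {\bf integrable} if $r^Nve^g$ is integrable near $+\infty$ for all $N$ and all $v\in\V$. We define the following spaces of germs at $+\infty$:
\begin{align*}
W_g&=\{h\text{ continuous}:|h|\lesssim ve^g\text{ for some }v\in\V\},\\
P_g&=\{F\text{ of class }C^1:F'\in W_g,\text{ and }F\to0\text{ if $g$ is integrable}\},\\
\Delta_g&=P_g/(P_g\cap W_g).
\end{align*}
Note that $F,F'\in W_g$ implies $F\in P_g$. For $g^-\le g^+$, the inclusion of $P_{g^-}$ in $P_{g^+}$ induces a map $\Delta_{g^-}\to\Delta_{g^+}$. We set $\FF(\pm\infty)=0$ and $\Delta_{\pm\infty}=0$.

\begin{lemma}\label{lem:half}
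\begin{enumerate}
\item $C^*(g)$ is acyclic if $g$ is integrable. Otherwise its cohomology is $B$, in degree $0$.
\item The cohomology of $\K(g)$ is $\Delta_g$, in degree $1$, naturally in $g$.
\item $\Delta_g=0$ if and only if every element of $W_g$ has a primitive in $W_g$. This holds if all the functions $r^Nve^g$ are eventually monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain $[a,\infty)$ has rapid decay exactly if $g$ is integrable, and the boundary operator is injective on $1$-chains. This gives (1) and $H^2\K(g)=0$. Clearly $H^0\K(g)=0$. A $1$-cocycle of $\K(g)$ consists of a form $h\,dr$ and a function $F$ with $F(b)-F(a)=\int_a^bh$, and with $F(a)=-\int_a^\infty h$ if $g$ is integrable. It is a coboundary exactly if $F\in W_g$. This gives (2).

Every $h\in W_g$ has a primitive in $P_g$, which gives one implication of (3). Conversely, assume that primitives exist in $W_g$. Then each $F\in P_g$ differs by a constant from an element of $P_g\cap W_g$. If $g$ is integrable, this constant is zero. If not, take a positive non-integrable scalar function $h\lesssim ve^g$ and $0\ne b\in B$. The primitives of $hb$ tend to infinity in norm, so $W_g$ contains the constants. In both cases $\Delta_g=0$.

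Finally, let $|h|\le r^Nve^g$ for large $r$. If $r^{N+2}ve^g$ is eventually non-increasing, then $-\int_r^\infty h\in W_g$. If it is eventually non-decreasing, then every primitive of $h$ lies in $W_g$.
\end{proof}

\begin{proposition}\label{prop:dich}
Let $B=\C$ and $-\infty\le g^-<g^+\le+\infty$. Let $Q$ be the kernel or the cokernel of $\Delta_{g^-}\to\Delta_{g^+}$.
\begin{enumerate}
\item $Q$ is zero or infinite dimensional.
\item For each $\xi\in Q$, the corresponding space for $B=c_0$ has an element which is sent to $\xi$ by every coordinate map $c_0\to\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that for each $F\in P_g$ there is a real $C^1$ germ $u$ with
\begin{equation}\label{eq:u}
u\to\infty,\qquad u=O(r),\qquad Fu'\in W_g .
\end{equation}
Choose a positive $h\in W_g$ with $h\ge|F'|$, not integrable if $g$ is not. Put $H(r)=\int_r^\infty h$ if $g$ is integrable, and $H(r)=1+|F(a)|+\int_a^rh$ for some large $a$ otherwise. Then $|F|\le H$ and $|\log H|\to\infty$. So the numbers $a_n=\int_n^{n+1}h/H$ satisfy $\sum\min(1,a_n)=\infty$. Choose $u'$ continuous with $0\le u'\le h/H$ and $\int_n^{n+1}u'=\frac12\min(1,a_n)$. This gives \eqref{eq:u}.

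We prove (2). Let $\xi$ be represented by $F\in P_g$, where $g=g^-$ for the kernel and $g=g^+$ for the cokernel. Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ up to $1$ and equal to $1$ from $2$ on. The sequence $\mathbf F=(\theta(u/n)F)_{n\ge1}$ has locally only finitely many non-zero terms. It satisfies $|\mathbf F|\le|F|$ and $|\mathbf F'|\le|F'|+C|Fu'|$, and each term has the same germ as $F$. So it represents the required element.

We prove (1), and write $W^\pm$, $P^\pm$ for the spaces attached to $g^\pm$. A non-zero element of the kernel is given by some $F\in P^-\smallsetminus W^-$, which lies in $W^+$ if $g^+$ is finite. Let $u$ be as in \eqref{eq:u}, and let $A$ be a non-zero polynomial. Then $A(u)F$ has the same three properties. Indeed, its derivative lies in $W^-$, we have $1\lesssim|A(u)|\lesssim1$ near infinity, and in the integrable case $r^N|F(r)|\le\int_r^\infty s^N|F'(s)|\,ds\to0$. So the kernel is infinite dimensional. In particular every $\Delta_g$ is zero or infinite dimensional, and it remains to treat the cokernel for finite $g^\pm$.

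Let $S\subset W^+$ consist of the germs $h_1+F_2'$ with $h_1\in W^-$ and $F_2\in P^+\cap W^+$. Differentiation maps the cokernel onto $W^+/S$. We claim that $h\in W^+$ lies in $S$ if and only if there are positive $\mu^\pm\in W^\pm$ with
\begin{equation}\label{eq:sandwich}
\Big|\int_a^bh\Big|\le\mu^+(a)+\mu^+(b)+\int_a^b\mu^-\qquad\text{for all large }a<b .
\end{equation}
Necessity is clear. For sufficiency we may assume that $h$ is real, with primitive $H$. Put
$$
\Phi(r)=\inf_a\Big(H(a)+\mu^+(a)+\Big|\int_a^r\mu^-\Big|\Big),
$$
where $a$ runs over a half-line on which \eqref{eq:sandwich} holds. Then $|\Phi-H|\le\mu^+$, and $\Phi$ is locally Lipschitz with $|\Phi'|\le\mu^-$. Mollifying $\Phi$ with a partition of unity, we get a smooth $\Phi_1$ with $|\Phi_1-H|\le2\mu^+$ and $|\Phi_1'|\le2\mu^-$. Thus $h=\Phi_1'+(H-\Phi_1)'\in S$.

Suppose that $S\ne W^+$. By \eqref{eq:sandwich}, passing to the absolute value, we find $h\ge0$ in $W^+\smallsetminus S$. A monic polynomial $A$ satisfies $\operatorname{Re}A(r)\ge1$ for large $r$. So $A(r)h\notin S$, again by \eqref{eq:sandwich}, and the cokernel is infinite dimensional.

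Suppose that $S=W^+$. Then every $F\in P^+$ can be written as $F_1+F_2+c$, with $F_1\in P^-$, $F_2\in P^+\cap W^+$ and $c$ constant. If $g^+$ is integrable, then $c=0$. If $g^-$ is not integrable, then $c\in P^-$. In the remaining case, apply the decomposition to some $F\in P^+$ which tends to $+\infty$. As $F_1\to0$, we get $|F_2|\to\infty$, so $W^+$ contains the constants. In each case the cokernel vanishes.
\end{proof}

We can now state the reduction. For $Z\subset U$ write $Z_R=Z\cap\{\rho\ge R\}$.

\begin{theorem}\label{thm:reduction}
Let $Z\subset U$ be closed and definable. There are a number $R$ and finitely many triples $(k_i,g_i^-,g_i^+)$, with integers $k_i\ge0$ and rates $-\infty\le g_i^-<g_i^+\le+\infty$, such that for every growth class $\V$
$$
\FF(Z_R,E)\simeq\bigoplus_i\Tot\big[\FF(g_i^-)\to\FF(g_i^+)\big][-k_i].
$$
Here the two terms are placed in degrees $0$ and $1$. The isomorphism is given by quasi-isomorphisms which are natural in $\V$ and $B$.
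\end{theorem}

\subsection{Proof of Theorem \ref{thm:reduction}}

Fix a triangulation of $U$ as in Lemma~\ref{lem:nu}, compatible with $Z$. Let $Y=U\times\R$, with last coordinate $t$ and projection $\pr:Y\to U$. For each cell $\sigma$, consider $\sigma\times\R$ and the epigraphs
$$
\sigma^i=\{(x,t):x\in\sigma,\ t\ge\vi_i(x)\}.
$$

\smallskip\noindent\emph{Step 1: a triangulation with parameter.}
We use the triangulation of functions \cite[Theorem 4.5]{coste}. In any o-minimal structure over a real closed field, a closed and bounded definable set has a triangulation, compatible with finitely many given subsets, in which a given continuous definable function is affine on each simplex.

Identify $\R^{n+1}$ with an open cube by applying $y\mapsto y/(1+|y|)$ to each coordinate. Work over the field of definable germs at $r=+\infty$, and apply the theorem to the closure of $Y\cap\{\rho=r\}$ and the function $\bar t=t/(1+|t|)$. This gives a definable family of triangulations for large $r$. A definable family of continuous maps is jointly continuous for large $r$ (\cite[Ch.~6, \S2]{vdD}). We obtain a definable homeomorphism
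\begin{equation}\label{eq:triv}
(|\Sigma|\smallsetminus|\Sigma_\infty|)\times(R-1,\infty)\cong Y\cap\{\rho>R-1\},
\end{equation}
compatible with the sets $\sigma\times\R$ and $\sigma^i$, under which $\rho$ is the second projection. For fixed $r$, the function $\bar t$ is affine on each simplex, with values in $[-1,1]$ at the vertices.

Call the products of the cells of $|\Sigma|\smallsetminus|\Sigma_\infty|$ with $[R,\infty)$ \emph{prisms}. For a prism $\tau$, let $g_\tau(r)$ be the infimum of $t$ on $\tau\cap\{\rho=r\}$. After enlarging $R$, the value of $\bar t$ at each vertex is continuous in $r$, and it equals $-1$ either always or never. So $g_\tau$ is continuous or identically $-\infty$. In the first case we may also assume, by definable choice, that $\rho:\tau\to[R,\infty)$ has a continuous definable section $e$ with $t\circ e\le g_\tau+1$.

\smallskip\noindent\emph{Step 2: a single prism.}
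We claim that pull-back by $\rho$ is a quasi-isomorphism
\begin{equation}\label{eq:prism}
\FF(g_\tau)\to\FF(\tau,t).
\end{equation}
If $g_\tau$ is finite, move $z\in\tau$ along the straight segment to $e(\rho(z))$. On this segment $t\le t(z)+1$. So $\rho$ is a homotopy equivalence, and Lemma~\ref{lem:htpy} applies.

If $g_\tau=-\infty$, there is a vertex at which $\bar t=-1$. Let $H(z,s)$ be the point on the segment from $z$ to this vertex at which $t=t(z)-s$. This defines a morphism $H:(\tau\times[0,\infty),t-s)\to(\tau,t)$ with $H(z,0)=z$. If $c$ is a rapid decay cycle, then $c\times[0,\infty)$ has rapid decay, and its image under $H$ has boundary $\pm c$. So $C^*(\tau,t)$ is acyclic.

For forms, we construct a retraction $\kappa$ of a neighbourhood of $\tau$ onto $\tau$. In \eqref{eq:triv}, keep only the barycentric coordinates of the simplex of $\tau$, normalize them, and replace $r$ by $\max(r,R)$. Let $A$ be a closed neighbourhood of $\tau$ on which $\kappa$ is defined and $t\circ\kappa\le t+1$. Then $(z,s)\mapsto H(\kappa(z),s)$ is a morphism on $(A\times[0,\infty),t-s)$. The pull-back of a class $[\alpha]$ is represented by a closed form $\beta$ with $|\beta|\lesssim v(\rho)e^{t-s}$. On the interior of $A$, the form
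$$
\eta=-\int_0^\infty\iota_{\partial_s}\beta\,ds
$$
is continuous and satisfies $|\eta|\lesssim v(\rho)e^t$ and $d\eta=\beta|_{s=0}$. By functoriality, $\beta|_{s=0}$ represents $[\alpha]$ along $\tau$. Hence $[\alpha]=0$, and \eqref{eq:prism} is proved.

\smallskip\noindent\emph{Step 3: gluing.}
For a prism $\tau$, let $G_\tau$ be the space of flat sections $s$ of $\pr^*E^\vee$ over $\tau$ with $\nu(s)\le t$ on $\tau$. If $\tau\subset\sigma\times\R$, then \eqref{eq:split} shows that $G_\tau$ is spanned by the $s_i$ for which $\tau\subset\sigma^i$. If $\tau'\subset\tau$, then $G_\tau\subset G_{\tau'}$. Put
$$
\FF^\natural(Z)=\Tot\Big(\bigoplus_{\tau_0\subsetneq\dots\subsetneq\tau_k\subset Z\times\R}\Hom\big(G_{\tau_k},\FF(\tau_0,t)\big)\Big)_{k\ge0},
$$
with the usual alternating sum of restrictions as the differential in $k$. Each $s\in G_\tau$ satisfies $|s|\lesssim e^t$ near $\tau$. It therefore defines maps $\alpha\mapsto\la{s,\pr^*\alpha}$ on forms and $c\mapsto\pr_*c\otimes s$ on chains, and these are compatible with integration. Together they give a morphism
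\begin{equation}\label{eq:aug}
\FF(Z_R,E)\to\FF^\natural(Z).
\end{equation}

We show that it is a quasi-isomorphism. When $Z$ varies among unions of cells, both sides have exact sequences as in Lemma~\ref{lem:MV}. By induction on the number of cells we may take $Z=\sigma$. By \eqref{eq:sum}, the map \eqref{eq:aug} is then the direct sum over $i$ of the compositions
$$
\FF(\sigma_R,\vi_i)\xrightarrow{\ \pr^*\ }\FF(\sigma^i_R,t)\longrightarrow\Tot\Big(\bigoplus_{\tau_0\subsetneq\dots\subsetneq\tau_k\subset\sigma^i}\FF(\tau_0,t)\Big).
$$
The first map is a quasi-isomorphism by Lemma~\ref{lem:htpy}, because the epigraph retracts onto the graph by decreasing $t$. For the second, the same induction replaces $\sigma_R^i$ by a single prism $\tau$. The prisms which occur then have the largest element $\tau$, and appending $\tau$ to the index gives the usual contraction of the augmented complex.

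\smallskip\noindent\emph{Step 4: normal form.}
The maps \eqref{eq:prism} commute with restriction to faces. So we may replace $\FF(\tau_0,t)$ by $\FF(g_{\tau_0})$ in $\FF^\natural(Z)$. Consider the finite dimensional complex
$$
L^k=\bigoplus_{\tau_0\subsetneq\dots\subsetneq\tau_k\subset Z\times\R}G_{\tau_k}^* ,
$$
and give each summand the level $g_{\tau_0}$, read as a rate or as $-\infty$. Our complex is now the total complex of $\bigoplus_gL_g\otimes\FF(g)$, where $L_g$ is the part of level $g$. This construction is functorial for linear maps which do not decrease the level, and the differential of $L$ is such a map.

A finite dimensional filtered complex over a field is, as a filtered complex, a direct sum of complexes $\C[-k]$ and $[\C\xrightarrow{1}\C][-k]$ (\cite{bar}). A summand of the first kind, of level $g$, gives the triple $(k,g,+\infty)$. A summand of the second kind, with levels $g^-\le g^+$, gives $(k,g^-,g^+)$, and may be omitted if $g^-=g^+$. None of our choices involved $\V$ or $B$. This completes the proof. \qed

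\section{Period integrals}\label{sec:periods}

\subsection{The period pairing}

It remains to treat the region where the gauge is bounded. There the growth condition is moderate growth.

\begin{lemma}\label{lem:bounded}
If $\rho$ is bounded on the closed definable set $Z\subset U$, then $\K(Z,E)$ is acyclic and $C(Z,E)$ has finite dimensional homology.
\end{lemma}

\begin{proof}
If $Z$ is compact, Lemma~\ref{lem:MV}, \eqref{eq:sum} and Lemma~\ref{lem:htpy} reduce the assertion to the Poincar\'e lemma at a point.

In general, the complexes do not change if we replace $\rho$ by $|x|$ and $\V$ by $\{1\}$. This is clear for forms. For an unbounded chain $c$, Lemma~\ref{lem:nu} gives a definable $g$ with $e^{g(r)}\lesssim\sup_{|x|=r}|c|\lesssim e^{g(r)}$ for large $r$, and both decay conditions say that $g\to-\infty$.

For the class $\{1\}$ all $\Delta_g$ vanish, by Lemma~\ref{lem:half}(3). Theorem~\ref{thm:reduction} and Lemma~\ref{lem:half} therefore give the assertion for $Z\cap\{|x|\ge R\}$. We conclude by Lemma~\ref{lem:MV} and the compact case.
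\end{proof}

Let $B=\C$. We write $H^p_\V(U,E)$ for the cohomology of $\Omega(U,E)$, and $H_p^{rd,\V}(U,E^\vee)$ for the homology of $C(U,E)$. Fix triples $(k_i,g_i^-,g_i^+)$ as in Theorem~\ref{thm:reduction} for $Z=U$, and call the finite $g_i^\pm$ the {\bf critical rates}. They do not depend on $\V$. Put
$$
\Ob^p_\V=\bigoplus_{k_i=p-1}\ker\big(\Delta_{g_i^-}\to\Delta_{g_i^+}\big)\ \oplus\bigoplus_{k_i=p-2}\coker\big(\Delta_{g_i^-}\to\Delta_{g_i^+}\big).
$$

\begin{theorem}\label{thm:main}
Let $(E,\nabla)$ be a flat algebraic connection on a smooth quasi-projective variety $U$, let $\rho$ be a gauge, and let $w$ be a continuous definable function. For every growth class $\V$ the following holds.
\begin{enumerate}
\item The spaces $H_p^{rd,\V}(U,E^\vee)$ are finite dimensional, and there is an exact sequence
$$
\dots\to\Ob_\V^p\to H_\V^p(U,E)\xrightarrow{\ \per\ }H_p^{rd,\V}(U,E^\vee)^*\to\Ob_\V^{p+1}\to\cdots
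$$
in which each $\Ob_\V^p$ is zero or infinite dimensional.
\item The following conditions are equivalent:
\begin{enumerate}
\item the period pairing $H_p^{rd,\V}(U,E^\vee)\otimes H_\V^p(U,E)\to\C$ is perfect for all $p$;
\item $H_\V^p(U,E)$ is finite dimensional for all $p$;
\item the maps $\Delta_{g_i^-}\to\Delta_{g_i^+}$ are all bijective.
\end{enumerate}
They hold if, for each critical rate $g$, every element of $W_g$ has a primitive in $W_g$.
\item All periods of a closed form $\alpha\in\Omega^p(U,E)$ vanish if and only if there are $\beta_n\in\Omega^{p-1}(U,E)$, $v\in\V$ and $N$ such that
$$
\lim_{n\to\infty}\ \sup_U\ \frac{|\alpha-\nabla\beta_n|}{\la x^Nv(\rho)}=0 .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Cover $U$ by $\{\rho\le R\}$ and $U_R$. By Lemmas~\ref{lem:MV} and~\ref{lem:bounded}, the restriction $\K(U,E)\to\K(U_R,E)$ is a quasi-isomorphism. Theorem~\ref{thm:reduction} and Lemma~\ref{lem:half}(2) then give
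\begin{equation}\label{eq:ob}
H^p\K(U,E)\cong\Ob_\V^p ,
\end{equation}
and this holds for every $B$, naturally in $B$. The same cover and Lemma~\ref{lem:half}(1) show that the homology is finite dimensional. Together with Proposition~\ref{prop:dich}(1), this proves (1).

By the exact sequence, (a) and (c) are equivalent, and they imply (b). If (b) holds, then all $\Ob_\V^p$ are finite dimensional and hence zero, which is (c). The last assertion of (2) is Lemma~\ref{lem:half}(3).

In (3), the condition is sufficient by Lemma~\ref{lem:int}. Conversely, if the periods of $\alpha$ vanish, its class comes from some $\xi\in H^p\K(U,E)$. By \eqref{eq:ob} and Proposition~\ref{prop:dich}(2), there is a class with values in $c_0$ all of whose coordinates are $\xi$. Its image in de Rham cohomology is represented by a closed $c_0$-valued form $(\alpha_n)$, and $\alpha_n=\alpha-\nabla\beta_n$ for suitable $\beta_n$. We have $\sup_n|\alpha_n|\le\la x^{N-1}v(\rho)$ for some $N$ and $v$. Since $(\alpha_n)$ is continuous with values in $c_0$, the $\alpha_n$ tend to zero uniformly on compact sets. These two facts give the required limit.
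\end{proof}

\subsection{Algebraic and holomorphic forms}

Let $\psi$ be a smooth real function on $U$ with $|d\psi|\lesssim1$. Let $\Omega_\psi$ be the complex of forms such that $\alpha$ and $\nabla\alpha$ are continuous and $|\alpha|_0+|\nabla\alpha|_0\lesssim e^\psi$.

\begin{proposition}\label{prop:hol}
The complex $\Omega_0$ computes the algebraic de Rham cohomology of $E$. If $U$ is affine and $\psi$ is plurisubharmonic, the inclusion of the holomorphic forms in $\Omega_\psi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $S_\psi\subset\Omega_\psi$ consist of the smooth forms all of whose derivatives are $\lesssim e^\psi$. Let $L_\psi\supset\Omega_\psi$ consist of the forms such that $\alpha$ and $\nabla\alpha$ are square integrable with weight $\la x^{-N}e^{-2\psi}$ for some $N$.

We use de Rham's regularization. Let $\pi$ be the tubular retraction onto $U$, let $\ve=(4+|x|^2)^{-m}$, and put $\Phi_y(x)=\pi(x+\ve(x)y)$ for $|y|\le1$. For large $m$, the $\Phi_y$ are diffeomorphisms uniformly $C^1$-close to the identity, and $\psi\circ\Phi_y-\psi$ is bounded. Moreover, parallel transport along $s\mapsto\Phi_{sy}(x)$ is bounded, and all its derivatives are $\lesssim1$. Average $\Phi_y^*$, and the corresponding homotopy operators, against a smooth probability density supported in the unit ball. This gives operators with $1-J=\nabla A+A\nabla$, and $A$ preserves each of the three complexes. After the substitution $z=x+\ve(x)y$, the operator $J$ has a smooth kernel whose derivatives are all $\lesssim1$. So it maps $L_\psi$ to $S_\psi$, and both inclusions are quasi-isomorphisms. The complex $S_0$ consists of the global sections of the fine resolution of the moderate de Rham complex, which computes algebraic de Rham cohomology (\cite[II.1]{sabbah00}, \cite[\S\S2, 4]{hien}).

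Now let $U$ be closed in $\C^n$, of dimension $d$, and let $\psi$ be plurisubharmonic. We regard $E$-valued $(p,q)$-forms as $(d,q)$-forms with values in $G=\Omega^p_U\otimes E\otimes K_U^{-1}$. Both $G$ and $(\det G)^{-1}$ are globally generated. Quotient metrics are Griffiths semipositive, so $G\otimes\det G$ is Nakano semipositive by \cite{DS}. Hence $G$ has a Nakano semipositive semialgebraic metric. After multiplication by $(1+|x|^2)^{-N}e^{-2\psi}$, with $N\ge1$, its Nakano curvature is at least $(1+|x|^2)^{-2}$ times the euclidean K\"ahler form.

By the H\"ormander--Demailly estimate \cite[Th\'eor\`eme 4.1]{dem}, a $\bar\partial$-closed $(p,q)$-form with $q\ge1$ which is square integrable for one of our weights equals $\bar\partial\gamma$, with $\gamma$ square integrable for another one. The minimal solution is annihilated by the weighted adjoint of $\bar\partial$. Since $|d\psi|\lesssim1$ and all curvatures of the semialgebraic metrics are $\lesssim1$, the Weitzenb\"ock formula applied to $(1+|x|^2)^{-N'}e^{-\psi}\gamma$, for large $N'$, controls all first derivatives of $\gamma$. Hence $\gamma\in L_\psi$.

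Let $\alpha\in L_\psi^k$, with $\nabla\alpha$ of type $(k+1,0)$. Its component of highest antiholomorphic degree is $\bar\partial$-closed. By successively subtracting forms $\nabla\gamma$ as above, we reach a form of type $(k,0)$. This form is holomorphic, and it lies in $\Omega_\psi$ by the mean value inequality. This proves both surjectivity and injectivity on cohomology.
\end{proof}

For $w=0$ and $\V=\{1\}$, Theorem~\ref{thm:main} is therefore the duality of \cite{hien}, with definable chains. Since cohomology commutes with directed unions, the proposition also applies to classes generated by weights $e^\psi$ as above.

\subsection{Examples}

\emph{Orders of growth.}
Let $\V_1\subset\V_2$ be classes which satisfy the conditions of Theorem~\ref{thm:main}(2) and have the same integrable critical rates. By the naturality in Theorem~\ref{thm:reduction}, they have the same rapid decay homology. So $H_{\V_1}^p\to H_{\V_2}^p$ is bijective.

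In the subanalytic case, the class $\{e^{Cr^k}:C>0\}$ satisfies Lemma~\ref{lem:half}(3) for every $k>0$. A rate $g\sim cr^\lambda$ is integrable for this class exactly if $c<0$ and $\lambda>k$. Thus the pairing is perfect for all $k$, and the cohomology changes at only finitely many rational values of $k$, as one expects from \cite{ramis,LM}.

\smallskip
\emph{Oscillating weights for which the pairing is perfect.}
Let $\omega$ be any $C^1$ function such that $\omega(e^t)$ is convex and $r^a\le\omega(r)\le r^b$ for large $r$, where $a>0$. Suppose that no critical rate is asymptotic to $cr^\lambda$ with $c<0$ and $a\le\lambda\le b$. Then the pairing for $\{e^\omega\}$ is perfect. Indeed, convexity gives $r^a/(2\log r)\le r\omega'\le(er)^b$ for large $r$. So $N+r\omega'+rg'$ has eventually constant sign for each critical rate $g$, and Lemma~\ref{lem:half}(3) applies.

\smallskip
\emph{An oscillating weight for which it is not.}
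Take $U=\mathbb A^1$, $\nabla=d+dx$, $w=0$, $\rho=(1+|x|^2)^{1/2}$ and $\V=\{e^\omega\}$, with
$$
\omega(r)=r\big(1+\tfrac14\sin\log r\big).
$$
The flat section $e^{-x}$ is too large, so $H_\V^0=0$. On the other hand $|e^x|\ge e^{-\rho}$, and $e^{\omega(r)-r}$ is not integrable. So all rapid decay chains are compact, and $H_0^{rd,\V}=\C$. The function $\omega(\rho)$ is subharmonic. By Theorem~\ref{thm:main} and Proposition~\ref{prop:hol}, the operator $f\mapsto f'+f$ has infinite dimensional cokernel on the space of entire functions with $|f|\lesssim e^{\omega(\rho)}$.

\smallskip
\emph{Every rate occurs.}
Take the trivial connection on $\mathbb A^1$, with $\rho=\max(\operatorname{Re}x,0)$ and $w=g\circ\rho$. Then $\rho:(U_R,w)\to([R,\infty),g)$ is a homotopy equivalence, so $\Ob_\V^1\cong\Delta_g$. Hence a class $\V$ gives a perfect pairing for all $(U,E,\rho,w)$ if and only if, for every rate $g$, each element of $W_g$ has a primitive in $W_g$.

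\smallskip
\emph{The shape of the weight is necessary.}
On $\mathbb A^1$ take the trivial connection and the weight $e^\psi$, where
$$
\psi(x)=|x|\Big(\tfrac12+\cos\big(\arg x-\tfrac15\log|x|\big)\Big).
$$
Choose a bi-Lipschitz diffeomorphism of $\C$ which equals $x\mapsto xe^{-\frac i5\log|x|}$ for $|x|\ge1$. It identifies the de Rham complex of growth $e^\psi$ with the one for $w=\frac12|x|+\operatorname{Re}x$ and $\V=\{1\}$. So the cohomology is finite dimensional, and $H^0=0$ because the constants are too large.

Along a definable curve tending to infinity, $\arg x$ converges. Hence $e^\psi$ is neither bounded nor integrable along it. All definable chains with the dual decay are therefore compact, and their homology in degree $0$ is $\C$. Thus the equivalence of (a) and (b) in Theorem~\ref{thm:main} does not extend to arbitrary weights on $U$.

\end{document}
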